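\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\wdeg}{wdeg}
\newtheorem{Theorem}{Theorem}
\newtheorem{Propo}[Theorem]{Proposition}
\newtheorem{Coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Optimal degree bounds for catalytic equations]
{Polynomial equations with one catalytic variable,\\ nodal curves,\\ and optimal degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Jehanne proved that the series defined by a well-founded equation
$$P(G(u),F_1,\dots,F_k,t,u)=0$$
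are algebraic. We determine exactly how large their degree can be, for every $k$, given the partial degrees or the total degree of $P$. The maximum is a number of curves with $k$ nodes. For instance, if $P$ has degree $2$ in $G(u)$, degree $h>k$ in $u$ and degree $a$ in the $F_i$, it is $(4a)^k\binom{2h-k}{k}$. In general it is a Severi degree, suitably weighted, and is given by an explicit recursion. It is attained by equations with integer coefficients and full symmetric Galois group. We also treat systems of large enough degree.
\end{abstract}

\maketitle

\section{Introduction}

Consider rooted bipartite planar maps, and let $F(t,u)\equiv F(u)$ count them by edges and by half the degree of the root face. With $F_1=F(1)$, one has \cite[Section 5.3]{BMJ}
$$F(u)=1+tuF(u)^2+tu\,\frac{F(u)-F_1}{u-1}.$$
Once the denominator is cleared, this equation has degree $2$ in $F(u)$, degree $2$ in $u$ and degree $1$ in $F_1$. The series $F_1$ happens to be quadratic over $\Q(t)$. If we keep the three degrees and change the coefficients, how large can the degree of $F_1$ become? The answer is $12$, because a general pencil of curves of bidegree $(2,2)$ has $12$ singular members.

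This paper answers the same question in general. Let $\K$ be a field of characteristic $0$, let $k\ge1$, and write $\Delta F(u)=(F(u)-F(0))/u$. The main theorem of Bousquet-M\'elou and Jehanne \cite[Thm.~3]{BMJ} says that, for any polynomials $F_0$ and $Q$, the solution $F(u)\in\K[u][[t]]$ of
\begin{equation}\label{fixed}
F(u)=F_0(u)+t\,Q\big(F(u),\Delta F(u),\dots,\Delta^kF(u),t,u\big)
\end{equation}
is algebraic. For $1\le i\le k$, let $F_i=[u^{i-1}]F(u)$. Then \eqref{fixed} can be written as a polynomial equation
\begin{equation}\label{poly}
P(G(u),F_1,\dots,F_k,t,u)=0
\end{equation}
in two ways. One can take $G=F$ and clear denominators. Or one can take $G=\Delta^kF$, and then no denominator appears: since $\Delta^iF=F_{i+1}+u\Delta^{i+1}F$, we find
\begin{equation}\label{reduced}
P(x,z_1,\dots,z_k,t,v)=v^kx+\sum_{i=1}^kz_iv^{i-1}-F_0(v)-tR(x,z_1,\dots,z_k,t,v),
\end{equation}
where
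$$Q(y_0,\dots,y_k,t,v)=R(y_k,\,y_0-vy_1,\dots,y_{k-1}-vy_k,\,t,v).$$
The map $Q\mapsto R$ is a bijection between polynomials. We call \eqref{reduced} the \emph{reduced polynomial} of \eqref{fixed}.

\subsection{A short history}
The proof in \cite{BMJ} extends the kernel method and the quadratic method. It attaches three equations to each of $k$ roots $U_j$ of $\partial P/\partial x$, and shows, after a perturbation, that these $3k$ equations have a non-zero Jacobian. No degree bound is stated, but the last section of \cite{BMJ} points out that the degree may be exponential in $k$. Algebraicity also follows from Popescu's approximation theorem \cite{Popescu}, again without a bound.

Degree bounds for $k=1$ were given by Bostan, Chyzak, Notarantonio and Safey El Din \cite{BCNS}. For general $k$, Bostan, Notarantonio and Safey El Din \cite[Section 3]{BNS} proved that $F_1$ has degree at most
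\begin{equation}\label{bezout}
\delta^k(\delta-1)^{2k}/k!,
\end{equation}
where $\delta$ is the total degree of $P$ (with $G=F$). They assume two genericity hypotheses. Notarantonio and Yurkevich \cite[Thm.~2]{NY} gave an unconditional bound for systems. For one equation, with $F_0$ and $Q$ of degree at most $q$, it bounds the degree of $F(u)$ by $((k+1)q)^{3k^2+1}/k!^{k}$. These are estimates of B\'ezout type, and they come without matching lower bounds.

\subsection{Contents}
We fix one of three classes $\cP$ of polynomials in $x$, $z=(z_1,\dots,z_k)$ and $v$. The variable $t$ is regarded as part of the coefficients, so its degree is unrestricted. Below, $a,d\ge1$, $h\ge k+1$, $\delta\ge k+2$, and a degree in several variables is a total degree.
$$\begin{array}{c|l|l}
&\text{class }\cP&\text{maximal degree }D\\ \hline
\text{(A)}&\deg_x\le d,\quad \deg_v\le h,\quad\deg_z\le a& a^k\,N(d,h;k)\\
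\text{(B)}&\deg_{x,v}\le\delta,\quad\deg_z\le a& a^k\,N(\delta;k)\\
\text{(C)}&\deg_{x,z,v}\le\delta& T(\delta,k)
\end{array}$$
In cases (B) and (C) we put $d=\delta$. The conditions on $h$ and $\delta$ only exclude degenerate equations. Indeed, \eqref{reduced} contains $v^kx$. If $h=k$ or $\delta=k+1$, then $G$ has degree at most $1$ in $u$, and \eqref{fixed} is an ordinary polynomial system.

\smallskip\noindent{\bf\em The general strategy.} The $3k$ equations of \cite{BMJ} say that the plane curve $P(x,F_1,\dots,F_k,t,v)=0$ has $k$ singular points. The projection of this system onto the $F_i$ was studied in \cite{BNS}. In Section~\ref{sec:strategy} we relate it to the Severi variety of curves with $k$ nodes. The numbers $N(d,h;k)$ and $N(\delta;k)$ are the degrees of this variety for $\PP^1\times\PP^1$ and for $\PP^2$.

\smallskip\noindent{\bf\em First examples.} Section~\ref{sec:examples} gives closed forms for the linear and quadratic equations:
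$$N(1,h;k)=\binom{2h-k+1}{k},\qquad N(2,h;k)=4^k\binom{2h-k}{k}.$$

\noindent{\bf\em An optimal algebraicity theorem.} Our main result is Theorem~\ref{main}. If $P\in\cP$, then $F_1,\dots,F_k$ generate an extension of $\K(t)$ of degree at most $D$. This holds for all reduced polynomials, and more generally whenever the solution is regular, in a sense defined below. Conversely, for some equation \eqref{fixed} over $\Z$ with reduced polynomial in $\cP$, the series $F_1$ alone has degree exactly $D$. Section~\ref{sec:special} extends the upper bound for \eqref{fixed} to positive characteristic, and to the choice $G=F$.

\smallskip\noindent{\bf\em Total degree and systems.} Section~\ref{sec:total} computes $T(\delta,k)$, the optimal replacement for \eqref{bezout}. Section~\ref{sec:systems} deals with systems, and Section~\ref{sec:final} lists what remains open.

\subsection{Series and varieties}
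We denote by $\Omega$ the field of Puiseux series in $t$ over $\overline\K$. Those without negative exponents are \emph{fractional power series}. We use \cite[Thm.~2]{BMJ}: a series of $\K[u][[t]]$ whose value at $t=0$ has degree $k$ in $u$ has exactly $k$ roots among fractional power series, counted with multiplicity.

Varieties are complex. A property holds for a \emph{general} point if it holds on a dense Zariski open set. Statements about constructible sets defined over $\Q$ will be used over any algebraically closed field of characteristic $0$. A \emph{node} of $g(x,v)$ is a zero of $g$ and $dg$ at which the Hessian is invertible. The lines $v=\text{const}$ are called \emph{vertical}.

\section{The general strategy}\label{sec:strategy}

\subsection{Regular solutions}
Let $(G(u),F_1,\dots,F_k)\in\K[u][[t]]\times\K[[t]]^k$ satisfy \eqref{poly}. Write $P'_0,P'_1,\dots,P'_k$ for the derivatives of $P$ with respect to $x,z_1,\dots,z_k$, evaluated at this solution. If $U_1,\dots,U_r$ are distinct fractional power series, Taylor expansion at these points maps $\K[u][[t]]$ to the ring
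$$\cO=\prod_{j=1}^r\Omega[[u-U_j]].$$

\begin{Definition}
The solution is \emph{regular} if the $U_j$ can be chosen so that $P'_1,\dots,P'_k$ form a basis of the $\Omega$-vector space $\cO/P'_0\cO$.
\end{Definition}

In this case $P'_0$ vanishes at $U_j$ to some order $m_j$, with $\sum m_j=k$, and we may assume $m_j\ge1$. The linear map
\begin{equation}\label{lin}
\cL:\cO\times\Omega^k\to\cO,\qquad (H,\gamma)\mapsto P'_0H+\sum_{i=1}^kP'_i\gamma_i,
\end{equation}
is then bijective. When the $U_j$ are $k$ simple roots of $P'_0$, regularity means $\det(P'_i(U_j))\ne0$. This is the condition checked in \cite[Section 4]{BMJ}. The definition also allows multiple roots, and allows $P'_0$ to have other roots.

\begin{Lemma}\label{lem:regular}
The solution of an equation of the form \eqref{reduced} is always regular.
\end{Lemma}
\begin{proof}
Since $P'_0=u^k+O(t)$, this series has $k$ roots. Take all of them as the $U_j$. Then $\cO/P'_0\cO$ has dimension $k$ and is spanned by the powers of $u$. At $t=0$, formula \eqref{lin} becomes $u^kH+\sum\gamma_iu^{i-1}$, which is a bijection from $\K[u]\times\K^k$ to $\K[u]$. Hence \eqref{lin} is a bijection from $\K[u][[t]]\times\K[[t]]^k$ to $\K[u][[t]]$. Its image contains all powers of $u$, so $P'_1,\dots,P'_k$ span $\cO/P'_0\cO$.
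\end{proof}

\subsection{Nodal curves}
Let $V$ be the space of polynomials $g(x,v)$ of $\cP$ that do not involve $z$. A non-zero $g\in V$ defines a curve of bidegree $(d,h)$ on $S=\PP^1\times\PP^1$ in case (A), and a curve of degree $\delta$ on $S=\PP^2$ otherwise. Let $\Sigma^\circ$ be the set of $g$ whose curve has exactly $k$ singular points, these being nodes in the affine plane on distinct vertical lines. Let $\Sigma\subset V$ be its closure. This is a cone defined over $\Q$.

We need the theorems of Harris \cite{Harris86} for $\PP^2$, and of Tyomkin \cite{Tyomkin} for $\PP^1\times\PP^1$: the irreducible curves of given (bi)degree with $k$ nodes and no other singularity form an irreducible variety, if there are any. Its closure is the \emph{Severi variety}.

\begin{Lemma}\label{lem:severi}
{\rm(i)} Every $g\in V$ having $k$ nodes on distinct vertical lines belongs to $\Sigma$, whatever its other singularities.

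{\rm(ii)} The cone $\Sigma$ is irreducible of codimension $k$. Its tangent space at a general point consists of the $\psi\in V$ that vanish at the $k$ nodes. If $d\ge2$, it is the cone over the Severi variety.
\end{Lemma}
\begin{proof}
Let $\mathcal N$ be the variety of tuples $(g,p_1,\dots,p_k)$, where the $p_i$ are nodes of $g$ on distinct vertical lines. It is not empty: take $g=x(v-1)\cdots(v-k)$. It is defined in an open subset of $V\times\A^{2k}$ by $3k$ equations, whose linearisations are
$$\psi(p_i)=0,\qquad d\psi(p_i)+\operatorname{Hess}_g(p_i)\,\dot p_i=0.$$
These are independent, because $V$ contains $1,v,\dots,v^{k-1}$. So $\mathcal N$ is smooth, and its tangent space projects isomorphically onto the space of those $\psi$ that vanish at all $p_i$. This space has codimension $k$ in $V$.

Suppose that the general curve on some component of $\mathcal N$ has another singular point $p\in S$. Near a general point, $p$ can be chosen to vary holomorphically. Differentiating $g(p)=0$ shows that every $\psi$ vanishing at the $p_i$ vanishes at $p$. This is false. Indeed, draw through each $p_i$ a line missing $p$. In case (A), take the vertical line if possible and the horizontal line otherwise; the latter happens at most once. Then add further lines missing $p$ to reach the right (bi)degree. Hence $\Sigma$ is the closure of the image of $\mathcal N$. This proves (i), and the claims on the codimension and tangent space.

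Let $d\ge2$. Then the curves of $\Sigma^\circ$ are irreducible. In $\PP^2$, a reducible nodal curve has at least $\delta-1>k$ nodes. In $\PP^1\times\PP^1$, a vertical component would carry $d\ge2$ nodes. A splitting into bidegrees $(d_1,h_1)$ and $(d_2,h_2)$ with $d_1,d_2\ge1$ would give $d_1h_2+d_2h_1\ge h>k$ nodes. So $\Sigma^\circ$ is a non-empty open set of irreducible $k$-nodal curves, and the theorems quoted above apply.

If $d=1$, a curve of $\Sigma^\circ$ consists of $k$ vertical lines and a graph. So $\Sigma$ is the set of products $W(v)g_1(x,v)$, with $\deg W\le k$ and $g_1$ of bidegree at most $(1,h-k)$. This set is irreducible.
\end{proof}

We denote the degree of $\Sigma$ by $N(d,h;k)$ or $N(\delta;k)$. For $d\ge2$ these are the classical Severi degrees. They are given by the recursions of Vakil \cite{Vakil} and of Caporaso and Harris \cite{CH}, respectively.

\subsection{Counting nodal members of a family}
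For $P\in\cP$, let
$$Z(P)=\{z\in\A^k:\ P(\cdot,z,\cdot)\in\Sigma\}.$$
Our strategy is to show that $(F_1,\dots,F_k)$ is a limit of points of such sets. Let us first count these points.

Give the coordinates of $\A^n$ positive integer weights $w_1,\dots,w_n$. For a homogeneous subscheme $X$ of dimension $m$ with Hilbert series $H_X$, set
$$\wdeg X=\lim_{y\to1}(1-y)^mH_X(y).$$
This number is additive over the components of dimension $m$, counted with multiplicities. It is multiplied by $w$ when $X$ is cut by a homogeneous non-zero-divisor of weight $w$. It equals $1/\prod w_i$ for $X=\A^n$, and $a^{-m}\deg X$ when all weights are $a$.

\begin{Lemma}\label{lem:count}
Let $X\subset\A^n$ be a homogeneous subvariety of pure codimension $k$. Let $\Phi$ be the space of polynomial maps $\phi:\A^k\to\A^n$ with $\deg\phi_i\le w_i$. For general $\phi\in\Phi$, the set $\phi^{-1}(X)$ has exactly $w_1\cdots w_n\wdeg X$ points.
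\end{Lemma}
\begin{proof}
Let $\phi_i^{\rm top}$ be the part of degree $w_i$ of $\phi_i$. For fixed $z\ne0$, the condition $\phi^{\rm top}(z)\in X$ has codimension $k$. It only depends on the class of $z$ in $\PP^{k-1}$. So a general $\phi^{\rm top}$ satisfies
\begin{equation}\label{infinity}
\phi^{\rm top}(z)\notin X\quad\text{for all }z\ne0.
\end{equation}
Assume \eqref{infinity}. Give weight $1$ to the $z_i$ and to a new variable $\sigma$, and consider the graded morphism
$$X\times\A^k\times\A^1\to\A^n\times\A^1,\qquad (p,z,\sigma)\mapsto\big((p_i-\sigma^{w_i}\phi_i(z/\sigma))_i,\ \sigma\big).$$
The origin is its only zero, so it is finite. Both sides have pure dimension $n+1$. Comparing Hilbert series shows that its degree is $w_1\cdots w_n\wdeg X$. This is the cardinality of a general fibre and, by homogeneity, of the fibre above $(b,1)$ for general $b$. That fibre is $(\phi+b)^{-1}(X)$.
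\end{proof}

In cases (A) and (B), take $\A^n=V$, $X=\Sigma$, and all weights equal to $a$. Then $\Phi=\cP$.

In case (C), write $P=f+\phi(z)$, where $f(x,v)$ is the part of degree $\delta$ in $(x,v)$. Let $\A^n$ be the space of polynomials in $(x,v)$ of degree less than $\delta$. Give weight $\delta-j$ to the coefficients of the monomials of degree $j$. The product of the weights is $1!\,2!\cdots\delta!$. By Lemma~\ref{lem:severi}, a general tangent space of $\Sigma$ projects onto the forms of degree $\delta$. So, for general $f$, the set
$$X=\{g\in\A^n: f+g\in\Sigma\}$$
has pure codimension $k$. It is homogeneous, since $\Sigma$ is stable under homotheties of the plane. We define $T(\delta,k)=1!\,2!\cdots\delta!\,\wdeg X$.

In all three cases, with $D$ as in the introduction, we conclude that
\begin{equation}\label{count}
\#Z(P)=D\quad\text{for general }P\in\cP.
\end{equation}

\section{First examples}\label{sec:examples}

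\subsection{The kernel method}
For $d=1$, we saw that $\Sigma$ is the cone over the image of the multiplication map $\PP^k\times\PP^{2(h-k)+1}\to\PP(V)$. This map is bilinear and birational onto its image. Hence
$$N(1,h;k)=\binom{2h-k+1}{k}.$$

\subsection{The quadratic method}
Let $d=2$. This Severi degree is easy to compute directly. Write $g=Ax^2+Bx+C$, and view $A,B,C$ as binary forms of degree $h$. Consider the discriminant map
$$\pi:\A^{3h+3}\to\A^{2h+1},\qquad g\mapsto B^2-4AC.$$
Its zero fibre consists of the products $W(v)(\alpha(v)x+\beta(v))^2$, and has dimension $h+2$. So the components of $\pi$ form a regular sequence, and $\pi$ is flat.

Let $Y$ be the cone of forms $M^2M'$ of degree $2h$, with $\deg M=k$. It has codimension $k$. It is parametrised birationally by $\PP^k\times\PP^{2h-2k}$ with bidegree $(2,1)$, so its degree is $2^k\binom{2h-k}{k}$. By flatness, the scheme $\pi^{-1}(Y)$ has Hilbert series $H_Y(y^2)(1-y^2)^{2h+1}/(1-y)^{3h+3}$, hence degree $2^k\deg Y$. Moreover, each of its components dominates $Y$.

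In the fibre above a non-zero form, the triples $(A,B,C)$ with a common root have dimension at most $h+1$ (divide by the common factor). So a general triple in any component of $\pi^{-1}(Y)$ has no common root. At such a triple $\pi$ is a submersion, since $A,B,C$ generate all forms of degree $2h$. The curve is then the double cover with discriminant $M^2M'$, and has exactly $k$ nodes. Thus $\pi^{-1}(Y)$ is generically reduced, with support $\Sigma$, and
$$N(2,h;k)=4^k\binom{2h-k}{k}.$$
For $h=2$ and $k=1$, this is the number $12$ of the introduction.

\section{An optimal algebraicity theorem}\label{sec:main}

\begin{Theorem}\label{main}
Let $\K$ be a field of characteristic $0$, and let $\cP$ be one of the classes {\rm(A)}, {\rm(B)}, {\rm(C)}.

{\rm(i)} If $P\in\cP$, every regular solution of \eqref{poly} satisfies
$$[\K(t,F_1,\dots,F_k):\K(t)]\le D,\qquad [\K(t,u,F_1,\dots,F_k,G(u)):\K(t,u)]\le dD.$$
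This applies to every equation \eqref{fixed} whose reduced polynomial lies in $\cP$.

{\rm(ii)} There is an equation \eqref{fixed} with integer coefficients and reduced polynomial in $\cP$ such that $F(0)$ has degree exactly $D$ over $\K(t)$, and $F(u)$ has degree exactly $dD$ over $\K(t,u)$. One can also require the minimal polynomial of $F(0)$ over $\Q(t)$ to have Galois group $\mathfrak S_D$.
\end{Theorem}

\subsection{The upper bound}
The first inequality of (i) is the case $E=\K(t)$ of the next proposition. The second follows, because $G(u)$ is a root of the non-zero polynomial $P(x,F_1,\dots,F_k,t,u)$. The last claim is Lemma~\ref{lem:regular}.

\begin{Propo}\label{prop:upper}
Let $P(x,z,v)\in\cP$ have coefficients in a subfield $E$ of $\Omega$. Let $G\in\cO$ and $c\in\Omega^k$ satisfy $P(G,c,u)=0$, and assume that the map \eqref{lin} is bijective. Then $c\in Z(P)$ and $[E(c):E]\le D$.
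\end{Propo}
\begin{proof}
The set $Z(P)$ may be infinite, and $P'_0$ may have multiple roots. As in \cite{BMJ}, we perturb the equation, but we do so in all directions at once.

\smallskip\noindent{\bf 1. The perturbation.} Take one indeterminate $s_\mu$ for each monomial $\mu$ of $\cP$, and let $P_s=P+\sum s_\mu\mu$. Since $\cL$ is bijective, the equation
\begin{equation}\label{deformed}
P_s(G_s,c_s,u)=0
\end{equation}
can be solved degree by degree in $s$. It has a unique solution $G_s\in\cO[[s]]$, $c_s\in\Omega[[s]]^k$ that reduces to $(G,c)$ at $s=0$. Put
$$g(x,v)=P_s(x,c_s,v),\qquad J=g_x(G_s,u).$$
By the Weierstrass preparation theorem, the component of $J$ in $\Omega[[s,u-U_j]]$ is a unit times a monic polynomial $W_j\in\Omega[[s]][u]$, which reduces to $(u-U_j)^{m_j}$ at $s=0$.

\smallskip\noindent{\bf 2. The roots become simple.} Suppose that $W_j$ has a multiple root. Then it is divisible by the square of a non-constant monic polynomial of $\Omega[[s]][u]$. So $J$ lies in the square of the maximal ideal of $\Omega[[s,u-U_j]]$. Consequently, the derivative $\dot J$ of $J$ at $s=0$, in any direction, vanishes at $u=U_j$.

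Let $W(v)=\prod_l(v-U_l)^{m_l}$. Choose a direction $\psi\in V\otimes\Omega$ such that $W(u)$ divides $\psi(G,u)$ in $\cO$. Differentiating \eqref{deformed} gives $\cL(\dot G,\dot c)=-\psi(G,u)$. Therefore $\dot c=0$, $\dot G=-\psi(G,u)/P'_0$, and
$$\dot J=\psi_x(G,u)-P_{xx}(G,c,u)\,\frac{\psi(G,u)}{P'_0}.$$
First take $\psi=W(v)$. As $W(u)/P'_0$ is a unit, we find that $P_{xx}(G,c,u)$ vanishes at $U_j$. Then take $\psi=x-B(v)$, where $\deg B<k$ and $B\equiv G$ modulo $W$. We find $\dot J(U_j)=1$, a contradiction.

The $W_j$ are pairwise coprime. So their product has $k$ distinct roots in an algebraic closure $\Lambda$ of the fraction field of $\Omega[[s]]$.

\smallskip\noindent{\bf 3. Each root gives a node.} This is the computation of \cite[Section 4]{BMJ}. By Weierstrass division, a root $U$ of $W_j$ can be substituted for $u$ in $\Omega[[s,u-U_j]]$. Differentiate $g(G_s,u)=0$ once and twice in $u$, and use $J(U)=0$. At the point $(G_s(U),U)$, we get
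$$g=g_x=g_v=0,\qquad g_{xx}(G_s')^2+2g_{xv}G_s'+g_{vv}=0.$$
Hence
$$g_{xx}g_{vv}-g_{xv}^2=-(g_{xx}G_s'+g_{xv})^2=-J'(U)^2\ne0.$$
So $g$ has $k$ nodes on distinct vertical lines. By Lemma~\ref{lem:severi}, $c_s\in Z(P_s)$. Setting $s=0$ in the equations of $\Sigma$ gives $c\in Z(P)$.

\smallskip\noindent{\bf 4. Specialisation.} The coefficients of $P_s$ are algebraically independent over $\Q$. By \eqref{count}, the set $Z(P_s)\subset\Lambda^k$ has $D$ points. It is defined over $E(s)$, so $c_s$ generates an extension of $E(s)$ of degree at most $D$.

Thus any $D+1$ monomials $M_0,\dots,M_D$ in $z$ satisfy a relation $\sum A_i(s)M_i(c_s)=0$, with $A_i\in E[s]$ not all zero. Among the monomials in $s$ that occur in the $A_i$, choose one of least degree, and extract its coefficient. This gives a non-trivial linear relation over $E$ between the $M_i(c)$. So the domain $E[c]$ has dimension at most $D$ over $E$.
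\end{proof}

\subsection{The bound is attained}
We now prove Theorem~\ref{main}(ii). Consider the reduced polynomial
\begin{equation}\label{universal}
P=v^kx+\sum_{i=1}^kz_iv^{i-1}-t\sum_\mu s_\mu\,\mu,
\end{equation}
where $\mu$ runs over the monomials of $\cP$. The solution $F(u)$ of the corresponding equation \eqref{fixed} lies in $\Z[s,u][[t]]$. Let $E=\Q(s,t)$ and $c=(F_1,\dots,F_k)$. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:upper}, $c\in Z(P)$.

\smallskip\noindent{\bf 1. The degree of $F(0)$.} Let $I\subset\cP\times\A^k$ be the variety of pairs $(\tilde P,z)$ with $z\in Z(\tilde P)$. Such a pair is determined by three free choices: the point $z$, the element $\tilde P(\cdot,z,\cdot)$ of $\Sigma$, and the coefficients of the monomials involving $z$. So $I$ is irreducible. The coefficients of \eqref{universal} are algebraically independent over $\Q(t)$, and generate $E$ over it. Hence $Z(P)$ is the generic fibre of $I\to\cP$, and its $D$ points are conjugate over $E$.

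Some linear form with rational coefficients separates these points. The class $\cP$ is stable under linear changes of the variables $z$, so the form $z_1$ also separates the points of the generic fibre. Thus $F_1=F(0)$ has degree $D$ over $E$.

\smallskip\noindent{\bf 2. The degree of $F(u)$.} For $c'\in Z(P)$, the polynomial $g'=P(\cdot,c',\cdot)$ is a generic point of $\Sigma$. The cone $\Sigma$ is stable under the identity component of $\operatorname{Aut}S$, so the curve of $g'$ misses the point at infinity of the line $v=0$. That is, the coefficient of $x^d$ in $g'$ does not vanish at $v=0$. By Lemma~\ref{lem:severi}, $g'(x,u)$ is irreducible over $\overline E(u)$. Hence $E(u,c,G)$ has degree $dD$ over $E(u)$.

Embed this field in the Puiseux series in $u$ over $\overline E$. Each of the $dD$ embeddings sends $F(u)$ to $\sum c'_iu^{i-1}+u^k\tilde G$, where $\tilde G$ is a root of $g'(x,u)$ and thus has no pole at $u=0$. This image determines $c'_1$, hence $c'$, hence $\tilde G$. So $F(u)$ has $dD$ conjugates.

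\smallskip\noindent{\bf 3. The Galois group.} We follow the method of Harris \cite{Harris79}. Use the notation $X$ and $\Phi$ of Section~\ref{sec:strategy}, with a general $f$ fixed in case (C). The Galois group contains the monodromy group of $\phi^{-1}(X)$ as $\phi$ varies in $\Phi$. If $a=1$ in case (A) or (B), this set is a general linear section of an irreducible projective variety. The group is then $\mathfrak S_D$ by the uniform position theorem \cite[Ch.~III, \S1]{ACGH}. In the other cases, we show that it is $2$-transitive and contains a transposition.

The variety $X$ is irreducible. In case (C), this is part of Zahariuc's theorem \cite{Zahariuc}: the irreducible plane curves of degree $\delta$ and given genus through $\delta$ general points of a line form an irreducible variety. For $z\ne z'$, the linear map $\phi\mapsto(\phi(z),\phi(z'))$ is onto. So the triples $(\phi,z,z')$ with $z\ne z'$ and $\phi(z),\phi(z')\in X$ form an irreducible variety. This gives $2$-transitivity.

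Let $V_0\subset\A^n$ be the span of $1,v,\dots,v^{k-1}$. Its coordinates have weight at least $2$. For a general $p\in X$, Lemma~\ref{lem:severi} gives $\A^n=T_pX\oplus V_0$. Fix a linear map $M:\C^k\to V_0$ of rank $k-1$. Let $\Phi'$ be the affine space of those $\phi$ with $\phi(0)=p$ and $d\phi(0)\equiv M$ modulo $T_pX$. It is stable under adding linear maps with values in $T_pX$, and quadratic maps with values in $V_0$. Hence, on $\Phi'$, each of the following is arbitrary: the value $\phi(z)$ at a given $z\ne0$, the map $\phi^{\rm top}$, and the $V_0$-component of the quadratic part of $\phi$.

A general $\phi\in\Phi'$ is therefore transverse to $X$ away from $0$, satisfies \eqref{infinity}, and meets $X$ with multiplicity exactly $2$ at $0$. By \eqref{infinity}, no point of the fibre escapes to infinity near $\phi$. The variety $\{(\phi,z):\phi(z)\in X\}$ is smooth at $(\phi,0)$. So the local monodromy exchanges the two points near $0$ and fixes the others.

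\smallskip\noindent{\bf 4. Integer coefficients.} Take the minimal polynomials of $F(0)$, of $F(u)$, and of a primitive element of the Galois closure of $E(c)/E$. By Hilbert's irreducibility theorem, the $s_\mu$ can be given integer values that keep these polynomials irreducible, of the same degrees, and preserve the Galois group. This proves (ii) for $\K=\Q$. Finally, a series with rational coefficients has the same degree over $\K$ as over $\Q$: expand the coefficients of an equation in a $\Q$-basis of $\K$. \qed

\section{From reduced polynomials to other equations}\label{sec:special}

\begin{Lemma}\label{lem:special}
Let $A$ be a domain with fraction field $L$, and let $\rho$ be a homomorphism from $A$ to a field $L'$ of any characteristic. If $c_1,\dots,c_k\in A[[t]]$ generate an extension of $L(t)$ of degree at most $D$, then their images generate an extension of $L'(t)$ of degree at most $D$.
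\end{Lemma}
\begin{proof}
Extend $\rho$ to a place of $L$ with values in $\overline{L'}$. Any $D+1$ monomials in the $c_i$ satisfy a non-trivial linear relation over $L[t]$. Divide it by a coefficient of least valuation and apply the place. This gives a non-trivial relation over $\overline{L'}[t]$, and hence one over $L'[t]$.
\end{proof}

\begin{Coro}\label{cor}
The solution of \eqref{fixed} satisfies $[\K(t,F_1,\dots,F_k):\K(t)]\le D$ in each of the following cases.

{\rm(i)} The field $\K$ has any characteristic, and the reduced polynomial lies in $\cP$.

{\rm(ii)} The field $\K$ has characteristic $0$, and multiplying \eqref{fixed} by $u^m$, for some $m\ge k$, gives an equation $P(F(u),F_1,\dots,F_k,t,u)=0$ with $P\in\cP$.
\end{Coro}
\begin{proof}
(i) Replace the non-zero coefficients of $F_0$ and $R$ by indeterminates $\xi$. Apply Theorem~\ref{main} over $\Q(\xi)$, and then Lemma~\ref{lem:special} with $A=\Z[\xi]$.

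(ii) Following \cite{BMJ}, add a term $\epsilon t\Delta^kF(u)$ to \eqref{fixed}. This subtracts $\epsilon tv^{m-k}(x-\sum z_iv^{i-1})$ from $P$. The result is still in $\cP$, because $v^mx$ occurs in $P$. Let $\tilde P$ be the new reduced polynomial. At $u=0$, the series $\tilde P'_0$ equals $-t(\epsilon+\partial Q/\partial y_k)\ne0$. So its $k$ roots are non-zero. The chain rule gives
$$u^kP'_0=u^m\tilde P'_0,\qquad P'_i+u^{i-1}P'_0=u^m\tilde P'_i.$$
By Lemma~\ref{lem:regular}, the solution is thus regular for $P$ as well. Apply Theorem~\ref{main} over $\K(\epsilon)$, and then Lemma~\ref{lem:special} with $A=\K[\epsilon]$.
\end{proof}

\section{Equations of given total degree}\label{sec:total}

We compute $T(\delta,k)$ by inserting weights in the recursion of Caporaso and Harris. For finitely supported sequences of non-negative integers, write
$$|\alpha|=\sum\alpha_i,\qquad I\alpha=\sum i\alpha_i,\qquad I^\alpha=\prod i^{\alpha_i},\qquad\binom{\alpha}{\alpha'}=\prod\binom{\alpha_i}{\alpha'_i}.$$
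Let $e_i$ be the $i$th unit sequence. Fix $\delta$. For $0\le j\le\delta$, $\kappa\ge0$ and $I\alpha+I\beta=j$, define numbers $E_j^\kappa(\alpha,\beta)$ as follows. Set $E_0^0(0,0)=1/\delta$, and $E_0^\kappa(0,0)=0$ for $\kappa>0$. For $j\ge1$, set
\begin{multline}\label{rec}
\max(\delta-j,1)\,E_j^\kappa(\alpha,\beta)=\sum_{i:\,\beta_i>0}i\,E_j^\kappa(\alpha+e_i,\beta-e_i)\\
+\sum_{\alpha',\beta'}I^{\beta'-\beta}\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}E_{j-1}^{\kappa'}(\alpha',\beta').
\end{multline}
The last sum is over $\alpha'\le\alpha$ and $\beta'\ge\beta$ such that $I\alpha'+I\beta'=j-1$ and $\kappa':=\kappa-j+1+|\beta'-\beta|\ge0$.

\begin{Propo}
We have $T(\delta,k)=1!\,2!\cdots\delta!\;E_\delta^k(\delta e_1,0)$.
\end{Propo}
\begin{proof}
Let $L$ be the line at infinity. Consider the reduced plane curves of degree $j$ and geometric genus $\binom{j-1}2-\kappa$ that do not contain $L$, and that have contact of order $i$ with $L$ at $\alpha_i$ given general points and at $\beta_i$ free points, for each $i$. Let $V_j^\kappa(\alpha,\beta)$ be the affine cone over the closure of this set. For $j=\kappa=0$, it is the line of constant polynomials. We use two results of \cite{CH}.
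\begin{itemize}
\item[--] This cone has pure dimension, and its general members are nodal (Props.~2.1 and 2.2).
\item[--] Cut it by the hyperplane $H$ of curves through a general point of $L$. The resulting \emph{cycle} is the right-hand side of \eqref{rec}, with each $E$ replaced by $V$ (Thms.~1.2 and 1.3). The factor $\binom\alpha{\alpha'}$ stands for the possible choices of given points.
\end{itemize}

Give weight $\delta-i$ to the coefficients of the monomials of degree $i$. Homotheties fix $L$ pointwise, so all these cones are homogeneous. The equation of $H$ only involves coefficients of degree $j$, and so has weight $\delta-j$. By induction, $\wdeg V_j^\kappa(\alpha,\beta)=E_j^\kappa(\alpha,\beta)$ for $j<\delta$.

Now let $Y=V_\delta^k(\delta e_1,0)$, the given points being the zeros of $f$. Its elements have the form $\sigma f+g$ with $g\in\A^n$, and its fibre at $\sigma=1$ is $X$. The coordinate $\sigma$ has weight $0$. Each graded piece of the coordinate ring of $Y$ is a finitely generated torsion-free $\C[\sigma]$-module, hence is free. So $X$ has the same Hilbert series as the fibre at $\sigma=0$, which is $Y\cap H$. This gives $\wdeg X=E_\delta^k(\delta e_1,0)$.
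\end{proof}

Here are the first values, together with the integer part of the earlier bound.
$$\begin{array}{c|cccccc}
(\delta,k)&(3,1)&(4,1)&(4,2)&(5,1)&(5,2)&(5,3)\\ \hline
T(\delta,k)&12&36&360&80&2280&30000\\
\text{bound \eqref{bezout}}&12&36&648&80&3200&85333
\end{array}$$
The number $T(\delta,k)$ never exceeds \eqref{bezout}. Indeed, for general $P$, each point of $Z(P)$ gives $k!$ isolated solutions of the $3k$ equations, one for each ordering of its nodes.

If $F_0$ and $Q$ have degree at most $q$, with $q\ge2$, the reduced polynomial has total degree at most $(k+1)q$ and degree at most $q$ in $x$. So $F(u)$ has degree at most $q\,T((k+1)q,k)\le q((k+1)q)^{3k}/k!$. The exponent in \cite{NY} is $3k^2+1$.

\section{Systems of equations}\label{sec:systems}

Let now $x$, $G(u)$ and $P$ have $n$ components each, still with $k$ unknown series $F_i$. Assume that each component of $P$ has degree at most $\delta$ in $(x,v)$ and at most $a$ in $z$. Then $P'_0$ is a square matrix. We call a solution regular if \eqref{lin} is a bijection from $\cO^n\times\Omega^k$ to $\cO^n$, for some choice of the $U_j$.

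A system of $n$ equations of type \eqref{fixed}, of orders $k_1,\dots,k_n$ in the $n$ unknown functions, has a reduced form with $k=\sum k_l$. Its solution is regular: the proof of Lemma~\ref{lem:regular} applies, with the roots of $\det P'_0=u^k+O(t)$.

Consider the $n$-tuples $g(x,v)$ of degree at most $\delta$ that have $k$ zeros, with distinct $v$-coordinates, at which $dg$ has rank less than $n$. Let $\Sigma_n$ be the closure of this set.

\begin{Theorem}
Let $\K$ have characteristic $0$, and let $\delta\ge\max(2k-1,k+1)$. Every regular solution of such a system satisfies $[\K(t,F_1,\dots,F_k):\K(t)]\le a^k\deg\Sigma_n$. For any orders $k_l$ with sum $k$, equality holds for some reduced system with integer coefficients.
\end{Theorem}
\begin{proof}
Fix $k$ points $p_i$ with distinct $v$-coordinates, and covectors $\lambda_i\in\PP^{n-1}$. By Hermite interpolation, the $k(2n+1)$ linear conditions $g(p_i)=0$ and $\lambda_i\,dg(p_i)=0$ are independent. The $p_i$ and $\lambda_i$ depend on $2nk$ parameters. So $\Sigma_n$ is irreducible, of codimension at least $k$.

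Perturb a regular solution as in Step 1 of Proposition~\ref{prop:upper}, and let $g=P_s(\cdot,c_s,\cdot)$. We claim that $g\in\Sigma_n$. The orders of $\det P'_0$ at the $U_j$ add up to $k$, and we may assume that they are positive. Write the Smith form at $U_j$ as $P'_0=S_j\operatorname{diag}((u-U_j)^{b_l})S'_j$. Choose a matrix $A(v)$ of polynomials of degree less than $k$ that agrees with $S_j\operatorname{diag}(1,\dots,n)S'_j$ at each point $U_j$. Up to a unit, $\det(P'_0+\epsilon A)$ has the same Newton polygon and edge polynomials at $U_j$ as $\prod_l((u-U_j)^{b_l}+l\epsilon)$. So its roots near $U_j$ are distinct.

Let $W\in\Omega[[s,\epsilon]][u]$ be the product of the Weierstrass polynomials of $\det(g_x(G_s,u)+\epsilon A(u))$ at the $U_j$. It has $k$ distinct roots, since this holds at $s=0$. Let $B\equiv AG_s$ modulo $W^2$, with $\deg B<2k$, and put
$$\tilde g=g+\epsilon\,(A(v)x-B(v)).$$
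This has degree at most $\delta$, and $W^2$ divides $\tilde g(G_s,u)$. At each root of $W$ we thus have $\tilde g=0$, $\tilde g_v=-\tilde g_xG'_s$ and $\det\tilde g_x=0$. Hence $\tilde g\in\Sigma_n$, and setting $\epsilon=0$ proves the claim.

Since regular solutions exist, the claim shows that a generic $k$-parameter family meets $\Sigma_n$. So its codimension is exactly $k$, and Lemma~\ref{lem:count} gives $a^k\deg\Sigma_n$ points of intersection. Step 4 of Proposition~\ref{prop:upper} now gives the bound. For equality, take a reduced system whose polynomials $R$ have indeterminate coefficients. Steps 1 and 4 of the proof of Theorem~\ref{main}(ii) apply unchanged.
\end{proof}

\section{Concluding remarks and questions}\label{sec:final}

Theorem~\ref{main} gives the exact maximal degree in the theorem of Bousquet-M\'elou and Jehanne, in terms of the degrees of $P$. We leave three questions open.

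\smallskip\noindent{\bf 1.} Regularity is automatic for reduced polynomials, but is an assumption for a general equation \eqref{poly}. Does the bound $D$ hold whenever \eqref{poly} has a unique solution? Our argument does not cover this case, because such a solution may disappear under perturbation.

\smallskip\noindent{\bf 2.} One may prescribe the degree of $Q$ instead of that of $P$. Section~\ref{sec:total} then gives an upper bound, which we do not claim to be optimal. What is the exact maximum? We have not proved optimality in positive characteristic either.

\smallskip\noindent{\bf 3.} For systems, we have no analogue of \eqref{rec} that computes $\deg\Sigma_n$, and we have not treated the range $\delta<2k-1$.

\end{document}
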